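# Optimal localization of fixed points in spatiotemporal signals by an extrapolation method

Claude

*Autonomous unpublished manuscript*

We determine how accurately a saddle point can be located from a single passage of a noisy signal with unknown dynamics. Let $\sigma$ be the noise level, $\sigma^\gamma$ the distance of closest approach, and $\beta$ the smoothness of the system. Under generic conditions and for Gaussian noise, the optimal error is of order $\sigma^{\beta\gamma}$ if $\beta\gamma\le1$, and of order $\sigma/\sqrt{\ln(1/\sigma)}$ otherwise. A cluster center with signed weights attains both rates, the second with the best possible covariance. For a Kueppers-Lortz instability it reaches the second rate, whereas every center with nonnegative weights on the passage has an error of order at least $\sigma^{2/3}$.

## I. INTRODUCTION

Many spatiotemporal signals pass through a sequence of saddle points. Hutt, Svensén, Kruggel, and Friedrich [1] found the corresponding time windows by clustering, reconstructed the saddles by a polynomial fit, and tested the procedure on a simulated signal. Later work refined the segmentation [2–4]. Fixed points may also be obtained from local linear fits [5] or sparse model fits [6], while a recent analysis of noisy motion near a saddle takes its position as given [7]. To our knowledge, the accuracy attainable from one passage has not been determined.

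We give an algorithm, derive its error, and prove that no method has a smaller one in the local minimax sense. The algorithm needs no model of the dynamics or of the detectors. It tolerates dynamical and measurement noise, and it works with any number of channels, even one.

Its ingredients have a history. Limits of sequences are extrapolated by the Shanks transform and its vector versions [8]. The closest algorithm is the regularized extrapolation of Scieur, d'Aspremont, and Bach [9], whose penalty we adopt. Their analysis concerns fully observed contracting iterations and treats the nonlinearity as an error of second order. We remove it to higher order by means of Carleman's linearization [10]. The comparison of a fitted filter with an ideal one follows an idea from adaptive denoising [11]. The new results are the error law for a saddle passage, the choice of window that attains it, and the matching lower bounds.

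Section II presents the method and both bounds. Section III shows that noise produces the passages assumed there and treats the system of Ref. [1]. All results are analytical.

## II. METHOD

### A. The basic idea

A hidden state $x_n\in\mathbb R^d$ generates a signal $q_n\in\mathbb R^N$ by

$$x_{n+1}=F(x_n)+\sigma B_1\xi_n,\qquad q_n=g(x_n)+\sigma B_2\eta_n. \tag{2.1}$$

The maps $F,g$ and the matrices $B_1,B_2$ are unknown, and the matrices may be singular. The sequences $\xi_n$ and $\eta_n$ are independent of each other and of $x_0$. Each consists of independent, identically distributed vectors with a density, zero mean, and unit covariance. We write $\zeta_n=(\xi_n,\eta_n)$.

The maps are of class $C^\beta$ with $\beta>1$. That is, they have $k=\lceil\beta\rceil-1$ derivatives, and the last is locally Hölder continuous with exponent $\beta-k$. We put $\kappa=\min(\beta-1,1)$.

Let $p$ be a fixed point of $F$, and let $J=DF(p)$, $G=Dg(p)$, and $z_n=x_n-p$. The aim is to find the spatial pattern $v=g(p)$. A *passage* is the record $q_0,\dots,q_T$ taken before the state first leaves a ball $U$ around $p$. This ball is small enough for the linearizations below, and it does not depend on $\sigma$.

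We consider $\sigma\to0$ and put $L=\ln(1/\sigma)$. The symbols $O_P$ and $o_P$ denote orders in probability, and $X\asymp_PY$ means that $X/Y$ and $Y/X$ are $O_P(1)$. Positive constants are denoted by $c,C$. There are three assumptions.

(i) No eigenvalue of $J$ has modulus 1, and no product of $1,\dots,k$ eigenvalues, with repetitions allowed, equals 1.

(ii) If $GJ^jz=0$ for $j=0,\dots,d-1$, then $z=0$.

(iii) For some $\lambda_s,\lambda_u>0$ and $0<\alpha\le1$, one has $T=T_\sigma+O_P(1)$ with $T_\sigma=\alpha L/\lambda_u$, and uniformly in $0\le n\le T$

$$|z_n|\asymp_P\rho_n:=e^{-\lambda_sn}+\sigma^\alpha e^{\lambda_un}. \tag{2.2}$$

Assumption (i) holds for almost every $J$, and for every hyperbolic $J$ if $\beta\le2$. Assumption (ii) is observability. If the eigenvalues are distinct, it holds for almost every single channel. Assumption (iii) describes the approach and the departure. It is proved in Sec. III A, with $\alpha=1$, for a trajectory arriving along the stable manifold. Smaller $\alpha$ allows for a larger offset from that manifold.

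By Eq. (2.2), the closest approach is of order

$$\sigma^\gamma,\qquad \gamma=\frac{\alpha\lambda_s}{\lambda_s+\lambda_u}<1 .$$

The data therefore stay far from the saddle on the scale of the noise, and its position has to be extrapolated. Near $p$ the signal approximately obeys a linear recurrence, even when the nonlinear terms up to degree $k$ are kept. Suitable signed weights cancel all its transients and leave the constant $v$. These weights can be fitted to the data.

### B. The extrapolation algorithm

The inputs are $\sigma$, $\beta$, and any fixed integer $D\ge\binom{d+k}{k}-1$, so that an upper bound on $d$ suffices.

First, we select the slow part of the signal. For $0\le n\le T-2D$ let

$$s_n=\max_{1\le j\le D}|q_{n+j}-q_n|,\qquad r=\max\{\sigma^{1/\beta},\min_ns_n\}.$$

Let $a$ and $b$ be the first and the last $n$ with $s_n\le r$. Put $H=b-a+1$ and $\varepsilon=r^\beta/H$.

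Second, we form the shifted window means $m_j=\langle q\rangle_j$ for $j=0,\dots,2D$, where

$$\langle q\rangle_j=\frac1H\sum_{n=a}^bq_{n+j}.$$

Third, the cost function

$$Q(y,w)=\sum_{i=0}^D\Big|\sum_{j=0}^Dw_jm_{i+j}-y\Big|^2+\varepsilon^2|w|^2 \tag{2.3}$$

is minimized over centers $y\in\mathbb R^N$ and real weights with $\sum_jw_j=1$. The minimizing center is the estimate $\hat v$. With

$$\bar m_j=\frac1{D+1}\sum_{i=0}^Dm_{i+j},\qquad S_{jl}=\sum_{i=0}^D(m_{i+j}-\bar m_j)\cdot(m_{i+l}-\bar m_l),$$

and $\mathbf 1=(1,\dots,1)^{\mathsf T}$, the minimizer is

$$\hat w=\frac{(S+\varepsilon^2I)^{-1}\mathbf 1}{\mathbf 1^{\mathsf T}(S+\varepsilon^2I)^{-1}\mathbf 1},\qquad \hat v=\sum_j\hat w_j\bar m_j .$$

Thus only one linear system has to be solved.

A longer signal is first cut into segments with one passage each, for instance as in Refs. [1–4]. The borders need not be precise: since $r\to0$, additional samples whose speeds $s_n$ stay bounded away from zero are not selected.

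### C. Error of the algorithm

We define the block matrix $\Lambda$ and the effective number of samples $H_\sigma$ by

$$\Lambda=\big(G(I-J)^{-1}B_1,\ B_2\big),\qquad H_\sigma=\Big(1-\frac1{\beta\gamma}\Big)T_\sigma .$$

**Theorem 1.** *Assume* (i)–(iii).

(a) *If $\beta\gamma\le1$, then $\hat v-v=O_P(\sigma^{\beta\gamma})$.*

(b) *If $\beta\gamma>1$, then $\sqrt{H_\sigma}\,(\hat v-v)/\sigma$ converges in distribution to $\mathcal N(0,\Lambda\Lambda^{\mathsf T})$.*

The dynamical part of this covariance has the form known from averaging near a stable fixed point [12].

*Proof. Step 1: the window.* Let

$$r_\sigma=\max(\sigma^\gamma,\sigma^{1/\beta}),\qquad a_\sigma=\Big\lfloor\frac{\ln(1/r_\sigma)}{\lambda_s}\Big\rfloor,\qquad b_\sigma=\Big\lfloor\frac{\ln(r_\sigma/\sigma^\alpha)}{\lambda_u}\Big\rfloor .$$

Then $a_\sigma=b_\sigma$ in case (a), and $b_\sigma-a_\sigma=H_\sigma+O(1)$ in case (b). In both cases

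$$\rho_n\asymp r_\sigma\big(e^{-\lambda_s(n-a_\sigma)}+e^{\lambda_u(n-b_\sigma)}\big). \tag{2.4}$$

The noise has finite variance, so $\max_{n\le T}|\zeta_n|=O_P(\sqrt L)$. For $j\le D$, linearization gives, uniformly in $n$,

$$q_{n+j}-q_n=G(J^j-I)z_n+O(|z_n|^{1+\kappa})+O_P(\sigma\sqrt L).$$

If $G(J^j-I)z=0$ for $j=1,\dots,d$, then $GJ^j(J-I)z=0$ for $j=0,\dots,d-1$, and so $z=0$ by (i) and (ii). Since $D\ge d$, $U$ is small, and $\sigma\sqrt L=o(r_\sigma)$, we obtain

$$c|z_n|-o_P(r_\sigma)\le s_n\le C|z_n|+o_P(r_\sigma).$$

Hence $r\asymp_Pr_\sigma$, and in case (b) $r=r_\sigma$ with probability tending to 1. By Eq. (2.4), $s_n\le r$ forces $a_\sigma-O_P(1)\le n\le b_\sigma+O_P(1)$. In case (b), conversely, $s_n\le r$ holds at $n=a_\sigma+K$ and $n=b_\sigma-K$ with probability arbitrarily close to 1 if the constant $K$ is large. Thus in both cases

$$a=a_\sigma+O_P(1),\qquad b=b_\sigma+O_P(1). \tag{2.5}$$

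Geometric summation now yields

$$\sum_{n=a}^{b+2D}|z_n|^\beta=O_P(r^\beta),\qquad \sum_{n=a}^{b+2D-1}|\xi_n|\,(|z_n|+|z_{n+1}|)=O_P(r_\sigma). \tag{2.6}$$

For the second sum, one replaces $|z_n|$ by $\rho_n$ and takes the expectation over the fixed range $[a_\sigma-K,b_\sigma+K]$. Equation (2.5) also shows that the noise vectors within $2D$ steps of $a$ or $b$ are $O_P(1)$. As $\sigma\le r^\beta$, it follows that

$$\sigma\langle\zeta\rangle_j=\sigma\langle\zeta\rangle_0+O_P(\varepsilon),\qquad j\le2D. \tag{2.7}$$

*Step 2: ideal weights.* Let $\Phi(z)$ be the vector of all monomials of degrees $1,\dots,k$, with the linear ones first. It has at most $D$ entries. By Taylor's theorem there are matrices $M$ and $\Gamma$ with

$$\Phi(F(p+z)-p)=M\Phi(z)+O(|z|^\beta),\qquad g(p+z)=v+\Gamma\Phi(z)+O(|z|^\beta).$$

A monomial of degree $j$ in $F(p+z)-p$ contains no terms of lower degree in $z$. Hence $M$ is block triangular, and the eigenvalues of its $j$th diagonal block are products of $j$ eigenvalues of $J$. By (i), $I-M$ is invertible. The embedding $\Pi u=(u,0,\dots,0)$ satisfies $M\Pi=\Pi J$ and $\Gamma\Pi=G$.

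The nonlinear monomials have gradients $O(|z|)$, so Eq. (2.1) gives

$$\Phi(z_{n+1})=M\Phi(z_n)+\sigma\Pi B_1\xi_n+O\big(|z_n|^\beta+\sigma|\xi_n|(|z_n|+|z_{n+1}|)\big).$$

We average over the window and use Eqs. (2.6) and (2.7). With

$$\Psi_j=\langle\Phi(z)\rangle_j-\sigma\Pi(I-J)^{-1}B_1\langle\xi\rangle_0,\qquad y_*=v+\sigma\Lambda\langle\zeta\rangle_0,$$

the result is

$$\Psi_{j+1}=M\Psi_j+O_P(\varepsilon),\qquad m_j=y_*+\Gamma\Psi_j+O_P(\varepsilon).$$

Define weights $\chi_j$ by

$$\chi(t)=\sum_{j=0}^D\chi_jt^j=\frac{\det(tI-M)}{\det(I-M)} .$$

They sum to 1, and $\chi(M)=0$ by the Cayley-Hamilton theorem. Therefore

$$\sum_j\chi_jm_{i+j}-y_*=\Gamma\chi(M)\Psi_i+O_P(\varepsilon)=O_P(\varepsilon),\qquad i=0,\dots,D. \tag{2.8}$$

*Step 3: fitted weights.* Equation (2.8) implies $Q(\hat v,\hat w)\le Q(y_*,\chi)=O_P(\varepsilon^2)$. Thus $|\hat w|=O_P(1)$, and the fitted residuals in Eq. (2.3) are $O_P(\varepsilon)$. Both sets of weights sum to 1, so

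$$\hat v-y_*=\sum_j\hat w_j\Big(\sum_i\chi_im_{i+j}-y_*\Big)-\sum_i\chi_i\Big(\sum_j\hat w_jm_{i+j}-\hat v\Big).$$

Both terms are $O_P(\varepsilon)$, and hence

$$\hat v-v=\sigma\Lambda\langle\zeta\rangle_0+O_P(r^\beta/H).$$

In case (a), Eq. (2.5) gives $\langle\zeta\rangle_0=O_P(1)$. Moreover $H\ge1$ and $\sigma\le r^\beta=O_P(\sigma^{\beta\gamma})$, which proves the claim. In case (b), Eq. (2.5) gives

$$\frac{\sqrt{H_\sigma}}{\sigma}(\hat v-v)=\Lambda Z_\sigma+O_P(L^{-1/2}),\qquad Z_\sigma=H_\sigma^{-1/2}\sum_{n=a_\sigma}^{b_\sigma}\zeta_n, \tag{2.9}$$

and the central limit theorem applies. ∎

The proof uses the system only through the $C^\beta$ norms on $U$, the norms of $B_1,B_2$, and the constants in (i)–(iii). For a given noise law, its estimates are therefore uniform over families in which these are uniformly controlled. The proof also remains valid if the algorithm is given $\sigma$ only up to a constant factor.

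### D. Lower bounds for arbitrary methods

A method without a model must work for all systems close to the true one. Closeness is measured in the $C^\beta$ norm on $U$.

**Theorem 2.** *Assume* (i)–(iii), *and let $\check v$ be any estimator based on the passage.*

(a) *Let $\beta\gamma\le1$ and $t_\sigma=o(\sigma^{\beta\gamma})$. There are maps $F_\sigma\to F$ such that, for one of the systems $(F,g)$ and $(F_\sigma,g)$, the error of $\check v$ is at least $t_\sigma$ with probability at least $1/2-o(1)$.*

(b) *Let $\beta\gamma>1$, and let the noise be Gaussian. There are systems $(F_{\sigma,h},g_{\sigma,h})\to(F,g)$, indexed by a vector $h$ and with patterns $v_{\sigma,h}$, such that*

$$\sup_{\mathcal H}\ \liminf_{\sigma\to0}\ \max_{h\in\mathcal H}\ \mathbb E_hW\Big(\frac{\sqrt{H_\sigma}}{\sigma}(\check v-v_{\sigma,h})\Big)\ge\mathbb EW(\Lambda Z). \tag{2.10}$$

*Here $\mathcal H$ runs over finite sets, $Z$ is standard normal, and $W\ge0$ is any bounded, continuous, even loss with convex sublevel sets. Equality holds for $\check v=\hat v$.*

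*The perturbed systems also satisfy* (i)–(iii).

*Proof.* Let $0\le\psi\le1$ be smooth, with $\psi(u)=1$ for $|u|\le1/2$ and $\psi(u)=0$ for $|u|\ge1$. For $R\to0$ and vectors $\theta_1,\theta_2=o(R^\beta)$, put

$$\tilde F(x)=F(x)+\theta_1\psi\Big(\frac{x-p}R\Big),\qquad \tilde g(x)=g(x)+\theta_2\psi\Big(\frac{x-p}R\Big),$$

and keep the law of $x_0$. The perturbations have $C^\beta$ norm $O(|\theta_i|R^{-\beta})=o(1)$, so (i) and (ii) persist. By the inverse function theorem, $x-F(x)=\theta_1$ has a solution $\tilde p=p+(I-J)^{-1}\theta_1+o(|\theta_1|)$. It lies in the region where $\psi=1$ and is thus the fixed point of $\tilde F$. Its pattern $\tilde v$ obeys

$$\tilde v-v=G(I-J)^{-1}\theta_1+\theta_2+o(|\theta_1|). \tag{2.11}$$

(a) By (ii) there is a vector $u$ with $G(I-J)^{-1}u\ne0$. Take

$$R=\omega\sigma^\gamma,\qquad \theta_1=\omega R^\beta u,\qquad \theta_2=0,$$

where $\omega\to0$ so slowly that $|\tilde v-v|\ge2t_\sigma$. By Eq. (2.2), the trajectory avoids the ball of radius $R$ around $p$ with probability tending to 1. On this event the two systems, driven by the same noise, produce the same record. No value of $\check v$ is closer than $t_\sigma$ to both patterns, which proves the claim. Assumption (iii) persists because $|\tilde p-p|=o(\sigma^\gamma)$.

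(b) For $h=(h_1,h_2)$ take

$$R=\sigma^{1/\beta},\qquad\theta_i=\sigma B_ih_i/\sqrt{H_\sigma}.$$

The perturbed system is the original one driven by the shifted noise $\zeta_n+\psi_nh/\sqrt{H_\sigma}$, where $\psi_n=\psi(z_n/R)$. We reveal $x_0$ and this driving noise up to time $T$ to the observer. This can only help, since the record is then a function of the revealed data that does not depend on $h$.

The value $\psi_n$ is determined by the past, and $T$ is a stopping time. Under the unperturbed law $P_0$, the likelihood ratio is therefore

$$\ln\frac{dP_h}{dP_0}=\sum_{n=0}^T\Big(\frac{\psi_n\,h\cdot\zeta_n}{\sqrt{H_\sigma}}-\frac{\psi_n^2|h|^2}{2H_\sigma}\Big).$$

By Eqs. (2.2) and (2.4), $\psi_n$ equals the indicator of $[a_\sigma,b_\sigma]$ except within $O_P(1)$ steps of its ends. Together with Eq. (2.11), this gives

$$\ln\frac{dP_h}{dP_0}=h\cdot Z_\sigma-\frac{|h|^2}2+o_P(1),\qquad \frac{\sqrt{H_\sigma}}\sigma(v_{\sigma,h}-v)\to\Lambda h, \tag{2.12}$$

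where $Z_\sigma$ is asymptotically standard normal. The local asymptotic minimax theorem of Hájek and Le Cam (Ref. [13], Theorem 3.11.5) states that the two relations (2.12) imply the bound (2.10) for every estimator.

By Le Cam's first and third lemmas [13], the first relation also implies that $O_P$ and $o_P$ statements carry over from $P_0$ to $P_h$, and that $Z_\sigma\to\mathcal N(h,I)$ under $P_h$. Thus (iii) persists, again because $|\tilde p-p|=o(\sigma^\gamma)$. Finally, Eqs. (2.9) and (2.12) show that $\sqrt{H_\sigma}(\hat v-v_{\sigma,h})/\sigma$ converges in distribution to $\Lambda Z$ under every $P_h$. This gives equality for $\hat v$. ∎

With $\psi\equiv1$, the same argument proves Eq. (2.10) with $T_\sigma$ in place of $H_\sigma$, for an observer who knows $F$ and $g$ up to additive constants. For $\beta\gamma>1$, ignorance of the equations thus costs at most the fraction $1/(\beta\gamma)$ of the record.

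## III. APPLICATION TO THE KUEPPERS-LORTZ INSTABILITY

The signal of Ref. [1] is a superposition $q=\sum_{i=1}^3A_iv_i$ of three spatial modes, which we take to be linearly independent. With the parameters used there, the amplitude equations of the Kueppers-Lortz instability [14] read

$$\dot A_i=A_i\,(1-A_i^2-4A_{i+1}^2),\qquad A_4\equiv A_1. \tag{3.1}$$

Let $F$ be their flow over a fixed time step $\tau$. After each step a common scalar noise, for example a uniform one, is added to all amplitudes. Thus $B_1=(1,1,1)^{\mathsf T}$ and $B_2=0$. The trajectory starts on a connection between two saddles.

### A. Passages driven by noise

We first verify (iii) for general maps. The corresponding asymptotics for diffusions are well known [15], and we prove the discrete-time form needed here.

**Proposition 3.** *Let $J$ be hyperbolic, and let its eigenvalues of largest modulus $e^{\lambda_u}>1$ be semisimple. Let one of them, $\mu$, have a unit left eigenvector $\ell$ with $\ell B_1\ne0$. Let $x_n^0$ be a noise-free orbit in $U$ that stays a fixed distance away from the boundary and obeys $|x_n^0-p|\asymp e^{-\lambda_sn}$. If $x_0=x_0^0+O_P(\sigma)$, then* (iii) *holds with $\alpha=1$.*

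*The orbit may be random if these bounds have nonrandom constants and $(x_0,x_0^0)$ is independent of the noise.*

*Proof.* Put $p=0$, $J_n=DF(x_n^0)$, and $P_{n,j}=J_{n-1}\cdots J_j$, with $P_{j,j}=I$. In a suitable norm $\|J\|=|\mu|$, and the differences $\|J_n-J\|\le Ce^{-\kappa\lambda_sn}$ are summable. Hence $\|P_{n,j}\|\le C|\mu|^{n-j}$.

Let $\delta_n=x_n-x_n^0$ and $f_n=\sigma|\mu|^n$. The linearized deviation

$$u_n=P_{n,0}\,\delta_0/\sigma+\sum_{j<n}P_{n,j+1}B_1\xi_j$$

satisfies $|u_n|\le X|\mu|^n$, where $X=C\big(|\delta_0|/\sigma+\sum_j|\mu|^{-j}|\xi_j|\big)=O_P(1)$. Furthermore,

$$\delta_n-\sigma u_n=\sum_{j<n}P_{n,j+1}\,O(|\delta_j|^{1+\kappa}).$$

As long as $Xf_n$ is below a small constant, induction shows that $x_n\in U$ and

$$|\delta_n|\le2Xf_n,\qquad|\delta_n-\sigma u_n|\le C(Xf_n)^{1+\kappa}. \tag{3.2}$$

Next consider $Y_n=\mu^{-n}\ell u_n$. Its increments are bounded by $C(Xe^{-\kappa\lambda_sn}+|\mu|^{-n}|\xi_n|)$. Hence it converges to a limit $Y$, with tails that are small in probability uniformly for small $\sigma$.

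The row vectors $\mu^{j-n}\ell P_{n,j}$ equal $\ell$ at $n=j$ and have increments $O(e^{-\kappa\lambda_sn})$. They therefore converge to within $Ce^{-\kappa\lambda_sj}$ of $\ell$. For a large fixed $j$, the coefficient of $\xi_j$ in $Y$ consequently has norm at least $|\mu|^{-j-1}|\ell B_1|/2$. Since $\xi_j$ has a density and is independent of this coefficient and of the other terms, $1/|Y|=O_P(1)$.

We can thus choose $K$ and $n_0$ such that, with probability arbitrarily close to 1, $X\le K$ and $|Y_n|\ge1/K$ for all $n\ge n_0$. We work on this event. After enlarging $n_0$, Eq. (3.2) gives

$$|\delta_n|\le2Kf_n,\qquad|\ell\delta_n|\ge\frac{f_n}{2K}\qquad\text{for }n_0\le n\le n_1:=\lfloor L/\lambda_u\rfloor-n_0. \tag{3.3}$$

Along the noise-free orbit,

$$\ell x_n^0=-\sum_{j\ge n}\mu^{n-j-1}\ell\,[F(x_j^0)-Jx_j^0]=O(|x_n^0|^{1+\kappa}).$$

Consequently

$$|x_n|\ge\frac{f_n}{2K}-C|x_n^0|^{1+\kappa},\qquad|x_n|\ge|x_n^0|-2Kf_n .$$

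Adding $8K^2$ times the first inequality to the second gives $|x_n|\ge c\rho_n$ if $n_0$ is large. The bound $|x_n|\le C\rho_n$ follows from Eq. (3.3). For $n<n_0$ both bounds hold because $\delta_n\to0$.

It remains to treat $n>n_1$. In norms adapted to the unstable and stable subspaces, the function $V(z)=\|z^u\|-\|z^s\|$ satisfies $V(F(z))\ge V(z)+c|z|$ on $U$. Hence

$$V(x_{n+1})\ge V(x_n)+c|x_n|-C\sigma|\xi_n| .$$

We sum this from the time at which $\rho_n$ is smallest, where $V=o(1)$. Up to time $2L/\lambda_u$ the noise contributes $O_P(\sigma L)$, while $|x_{n_1-1}|\ge c$. So $V(x_n)$, and with it $|x_n|$, is bounded below by a positive constant from $n_1$ on. Then $V$ grows by a fixed amount per step, and the state leaves $U$ after a bounded number of steps. During these steps $|x_n|\asymp1\asymp\rho_n$. ∎

The condition on $x_0$ passes from one saddle to the next if $\mu$ is simple and all other eigenvalues have modulus below $1/|\mu|$. To see this, write the local unstable manifold as $z^s=\varphi(z^u)$ with $D\varphi(0)=0$, and let $\Delta(z)=\|z^s-\varphi(z^u)\|$. Invariance of the manifold and the mean value theorem give

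$$\Delta(z_{n+1})\le\vartheta\,\Delta(z_n)+C\sigma|\xi_n|,\qquad\vartheta<1/|\mu| .$$

Since $T=L/\lambda_u+O_P(1)$, we obtain $\Delta(z_{T+1})=O_P(\sigma)$. The exit point is thus within $O_P(\sigma)$ of a compact piece of the outgoing connection. This remains true during the fixed number of steps needed to reach the next saddle's neighborhood, and the subsequent noise is independent of the past.

For Eq. (3.1) it suffices, by symmetry, to consider $p=(0,0,1)$. There

$$J=\mathrm{diag}(e^{\tau},e^{-3\tau},e^{-2\tau}),\qquad\ell=(1,0,0),\qquad\ell B_1\ne0 .$$

The incoming connections lie in the plane $A_1=0$, where $\dot A_3=A_3-A_3^3$. On them $0<1-A_3\asymp e^{-2t}$ and $A_2=O(e^{-3t})$. Hence (iii) holds for each of any fixed number of successive passages, with

$$\alpha=1,\qquad\lambda_u=\tau,\qquad\lambda_s=2\tau,\qquad\gamma=2/3 .$$

### B. Results of clustering

A hard or fuzzy cluster center formed from the samples of a passage is a sum $\sum_n\pi_nq_n$ with $\pi_n\ge0$ and $\sum_n\pi_n=1$. We show that for all such weights, however they depend on the data,

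$$\Big|\sum_n\pi_nq_n-v_3\Big|\ge c\sum_n\pi_n\rho_n . \tag{3.4}$$

This holds for small $\sigma$ with probability arbitrarily close to 1 if $c$ is small.

Let $\nu=\sigma\max_{n\le T}|\xi_n|=O_P(\sigma\sqrt L)$. Near $p$ one has $\dot A_3\le A_3-A_3^3$, with equality on the incoming connection. The flow of this comparison equation is increasing and contracting near 1. It follows that

$$1-A_{3,n}\ge ce^{-2\tau n}-O_P(\sigma\sqrt L).$$

In each step, $A_1$ is multiplied by a factor of at least $e^{\tau/2}$ and then shifted by at most $\nu$. Once $|A_1|$ exceeds $\nu/(e^{\tau/2}-1)$, it therefore keeps its sign $\varsigma$ and does not decrease in modulus. Hence $\varsigma A_{1,n}\ge|A_{1,n}|-C\nu$ throughout the passage. By Eq. (3.3) and this monotonicity, $|A_{1,n}|\ge c\sigma e^{\tau n}$ for $n_0\le n\le T$. Since $\sigma\sqrt L=o(\sigma^{2/3})$, we find

$$(1-A_{3,n})+\varsigma A_{1,n}\ge c\rho_n,\qquad0\le n\le T.$$

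The left side is a linear function of $z_n$, and the modes are linearly independent. Averaging with the weights $\pi_n$ proves Eq. (3.4).

With equal weights the error is therefore of order at least $1/\ln(1/\sigma)$. No nonnegative weights, including the choice of the single best sample, bring it below the order $\sigma^{2/3}$.

### C. Results of extrapolation

No sum of one or two of the exponents $1,-3,-2$ vanishes, so (i) holds with $\beta=3$. Assumption (ii) holds because $g$ is linear and injective. We take $D=9$. Then $\beta\gamma=2$ and $H_\sigma=L/(2\tau)$, and Eq. (2.9) becomes

$$\hat v-v_3=\sigma\sqrt{\frac{2\tau}{\ln(1/\sigma)}}\left[Z_\sigma\Big(\frac{v_1}{1-e^{\tau}}+\frac{v_2}{1-e^{-3\tau}}+\frac{v_3}{1-e^{-2\tau}}\Big)+o_P(1)\right],$$

where the scalar $Z_\sigma$ is asymptotically standard normal. The error is asymptotically smaller than a single noise kick, although the trajectory stays at a distance of order at least $\sigma^{2/3}$ from the saddle.

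For Gaussian noise, Theorem 2(b) shows that this accuracy is optimal over nearby $C^3$ systems. That bound applies to every method, including the polynomial fit of Ref. [1]. Even knowledge of $F$ up to an additive constant could reduce the standard deviation by at most a factor $\sqrt2$.

## IV. CONCLUSION

The accuracy with which one passage determines a saddle has two regimes. For $\beta\gamma\le1$ it is limited by the region that the trajectory does not visit. For $\beta\gamma>1$ it is limited by the noise, averaged over the fraction $1-1/(\beta\gamma)$ of the passage. A center with signed weights attains both limits without fitting equations of motion.

The results are asymptotic in the noise level, at fixed dimension and time step. The remainder terms may be large near a resonance or for very small steps, and we have not tested the algorithm numerically. Optimality in the second regime is proved for Gaussian noise only. Resonant saddles are covered by lowering $\beta$ until (i) holds, but their optimal error at higher smoothness remains open, as does adaptation to unknown $\beta$.
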